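\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\DeclareMathOperator{\ld}{ld}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rate}{\overline{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Lumpings of Markov chains and entropy rate preservation:\\ a short proof by exchanging paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merging states of a finite irreducible Markov chain may lower its entropy rate. Geiger \& Temmel showed that this happens exactly when two paths with the same image split and merge again. The number of realisable preimages of a lumped trajectory then grows exponentially, and otherwise it stays bounded. We prove this theorem in under a page. Exchanging one of the two paths for the other produces many preimages. Counting them gives the growth, and adding up their probabilities gives the entropy loss. The proof needs no ergodic theorem, no theory of conditioned Markov chains and no aperiodicity.
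\end{abstract}

\noindent Keywords: lumping, entropy rate loss, hidden Markov model, graph diamond\\
MSC: 60J10 (94A17 37B10)

\section{Introduction}

A \emph{lumping} shows a Markov chain to an observer only through a function of the current state. The \emph{entropy rate loss} measures how many bits per step this observer misses. The \emph{realisable preimage} of an observation consists of the trajectories of the chain that could have caused it.

Geiger \& Temmel~\cite[Theorem~1]{GT} found that a single feature of the transition graph governs both the loss and the size of the preimage. If two different paths share their end states and their image, then the loss is positive and the preimage almost surely grows exponentially. If no such paths exist, then the loss vanishes and the preimage is bounded. Nearly all of their proof is spent on the first case.

We settle the first case with one computation. Suppose that a trajectory contains $N$ disjoint copies of one of the two paths. Each copy may be exchanged for the other path without the observer noticing, and each exchange multiplies the probability of the trajectory by the same factor $r>0$. So there are $2^N$ preimages, which together are $(1+r)^N$ times as likely as the true trajectory. The count is already in~\cite{GT}. The point of this note is that the weighted count gives the entropy loss at once.

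\section{Main results}

\subsection{Preliminaries}

We write $[a,b]$ for the integers from $a$ to $b$, put $[n]:=[1,n]$, and let $Z_A:=(Z_i)_{i\in A}$. The binary logarithm is $\ld$, and $H$ is Shannon entropy. From information theory~\cite[Chapters 2 \& 4]{CT} we use two facts. A distribution on $T$ points has entropy at most $\ld T$. A stationary process $Z$ with finitely many states has an entropy rate $\Rate(Z):=\lim_n H(Z_{[n]})/n$.

\subsection{Setting}

Let $X=(X_n)_{n\ge0}$ be a stationary, irreducible Markov chain on a finite set $\cX$, with transition matrix $P$. Let $g:\cX\to\cY$ be onto, let it act on words letter by letter, and put $Y_n:=g(X_n)$. The entropy rate loss is
\[
 \Rate(X|Y):=\lim_{n\to\infty}\frac1n H(X_{[n]}|Y_{[n]})=\Rate(X)-\Rate(Y)\,.
\]
For words $\bx\in\cX^n$ and $\by\in\cY^n$, of \emph{length} $n$, set
\[
 w(\bx):=\prod_{i=1}^{n-1}P(x_i,x_{i+1})\,,\qquad
 p(\bx):=\Prob(X_{[n]}=\bx)\,,\qquad
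 q(\by):=\Prob(Y_{[n]}=\by)\,.
\]
Thus $p(\bx)=\Prob(X_1=x_1)\,w(\bx)$. We call $\bx$ a \emph{path} if $w(\bx)>0$, and \emph{realisable} if $p(\bx)>0$. The two notions agree, because the invariant distribution is positive. The \emph{preimage count} is
\[
 T_n:=\bigl|\{\bx\in\cX^n:\ p(\bx)>0,\ g(\bx)=Y_{[n]}\}\bigr|\,.
\]
Given $Y_{[n]}$, the trajectory $X_{[n]}$ has $T_n$ possible values, and a possible value $\bx$ has conditional probability $p(\bx)/q(Y_{[n]})$. Hence
\begin{equation}\label{eq:entropy}
 H(X_{[n]}|Y_{[n]})=\E\,\ld\frac{q(Y_{[n]})}{p(X_{[n]})}\le\E\,\ld T_n\,.
\end{equation}

A \emph{split-merge pair} consists of two different paths with the same length, first state, last state and image. The \emph{split-merge index} $\cK$ is the least length of such a pair minus two, with $\cK=\infty$ if there is no pair.

\subsection{Characterisation of entropy rate loss}

\begin{Thm}[Geiger \& Temmel]\label{thm:main}
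In this setting,
\begin{align*}
 \Rate(X|Y)>0&\iff\cK<\infty\iff\exists\,C>1:\ \Prob\Bigl(\liminf_{n\to\infty}\sqrt[n]{T_n}\ge C\Bigr)=1\,,\\
 \Rate(X|Y)=0&\iff\cK=\infty\iff\exists\,C<\infty:\ \Prob\Bigl(\sup_{n}T_n\le C\Bigr)=1\,.
\end{align*}
\end{Thm}

The theorem follows from two bounds for finite $n$. All three proofs are in section~\ref{sec:proof}.

\begin{Prop}\label{prop:preservation}
If $n-2<\cK$, then $T_n\le(|\cX|-|\cY|+1)^2$.
\end{Prop}

\begin{Prop}\label{prop:loss}
Let $\bu,\bv$ be a split-merge pair of length $\cK+2<\infty$, and let $\eta$ be the least positive entry of $P$. Put $r:=w(\bv)/w(\bu)$, $\ell:=|\cX|+\cK+1$ and $\varepsilon:=\eta^\ell$. Then, for all $n$,
\[
 H(X_{[n]}|Y_{[n]})\ge\lfloor n/\ell\rfloor\,\varepsilon\ld(1+r)
 \qquad\text{and}\qquad
 \E(1/T_n)\le(1-\varepsilon/2)^{\lfloor n/\ell\rfloor}\,.
\]
\end{Prop}

\subsection{Further discussion}

The only earlier proof of the full theorem known to us is that of~\cite{GT}, whose section numbers we take from the extended version. Its loss case has three parts:
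\begin{itemize}
\item a count of non-overlapping traversals, through an auxiliary chain of tuples and the ergodic theorem (section~3.2 there);
\item factorisation and Markov properties of conditioned chains (section~3.3);
\item a decomposition of the entropy, conditional on the random set of traversal times (section~3.4).
\end{itemize}
We replace the first part by a one-step estimate on fixed windows. The other two parts are replaced by the binomial theorem. This is possible because we bound the ratio in~\eqref{eq:entropy} for each trajectory separately, so the joint conditional law of the traversals never enters.

Several ingredients are old. Proposition~\ref{prop:preservation} and the bound $T_n\ge2^N$ are taken from~\cite{GT}. In symbolic dynamics, a split-merge pair is called a \emph{graph diamond}. On an irreducible graph, its absence characterises the codes that are finite-to-one and those that preserve topological entropy~\cite[Section~8.1]{LM}. Counting paths by their end states and exchanging the sides of a diamond are standard devices there. The window estimate is also standard; Huss, Sava \& Woess~\cite{HSW} use it for forbidden words. Crespi, Cybenko \& Jiang~\cite{CCJ} show that the worst-case preimage count of an automaton grows polynomially or exponentially. Chilenski et al.~\cite{CCDKR} sharpen the former alternative to a constant for strongly connected models, and relate the dichotomy to entropy rates.

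The statement in~\cite{GT} assumes aperiodicity, which we do not use. Nor do the proofs of the two propositions use stationarity. Hence theorem~\ref{thm:main} holds for every distribution of $X_0$, if $\Rate(X|Y)$ is read as a lower limit.

\section{Proof of entropy rate preservation}\label{sec:proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
If $\cK=\infty$, then proposition~\ref{prop:preservation} bounds $T_n$ uniformly in $n$, and~\eqref{eq:entropy} gives $\Rate(X|Y)=0$.

If $\cK<\infty$, then proposition~\ref{prop:loss} gives $\Rate(X|Y)\ge\varepsilon\ld(1+r)/\ell>0$. Choose $C>1$ with $C^\ell(1-\varepsilon/2)<1$. By the same proposition, $\sum_n C^n/T_n$ has finite expectation. So its terms almost surely tend to zero, and $T_n\ge C^n$ for all large $n$.

The two cases are exhaustive and their respective conclusions are incompatible. This yields the converse implications.
\end{proof}

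\subsection{The preservation case}

\begin{proof}[Proof of proposition~\ref{prop:preservation}]
There is no split-merge pair of length $n$, so a path with image $Y_{[n]}$ is determined by its two end states. Each of these lies in a given fibre of $g$. As $g$ is onto, a fibre has at most $|\cX|-|\cY|+1$ elements.
\end{proof}

\subsection{The loss case}\label{sec:loss}

\begin{proof}[Proof of proposition~\ref{prop:loss}]
Let $k:=\lfloor n/\ell\rfloor$. For $j\in[k]$, let $I_j$ be the indicator of the event that $\bu$ occurs as a block of consecutive states in the \emph{window} $X_{[(j-1)\ell+1,\,j\ell]}$. Put $N:=I_1+\dots+I_k$.

\emph{Exchanging.} Fix a realisable value $\bx$ of $X_{[n]}$, and mark one occurrence of $\bu$ in each of the $N$ windows that have one. The marked occurrences are disjoint. For a set $J$ of them, let $\bx^J$ be the word obtained by overwriting those in $J$ with $\bv$. The $2^N$ words $\bx^J$ are distinct and all have image $g(\bx)$. Since $\bu$ and $\bv$ have the same end states, overwriting changes neither $x_1$ nor any transition outside the overwritten block. Hence $p(\bx^J)=r^{|J|}p(\bx)>0$. Counting these words and summing their probabilities, we get almost surely
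\begin{equation}\label{eq:exchange}
 T_n\ge2^N\qquad\text{and}\qquad
 \frac{q(Y_{[n]})}{p(X_{[n]})}\ge\sum_J r^{|J|}=(1+r)^N\,.
\end{equation}

\emph{Windows.} By irreducibility, from any state the chain can reach the first state of $\bu$ in at least one and at most $|\cX|$ steps. It can then complete $\bu$ in $\cK+1$ further steps. These are at most $\ell$ steps, each of probability at least $\eta$. So the Markov property gives
\[
 \Prob(I_j=1\mid X_{[0,(j-1)\ell]})\ge\varepsilon\,,
 \quad\text{that is,}\quad
 \E(2^{-I_j}\mid X_{[0,(j-1)\ell]})\le1-\varepsilon/2\,.
\]
Summing the first bound and iterating the second yields $\E N\ge k\varepsilon$ and $\E\,2^{-N}\le(1-\varepsilon/2)^k$. By~\eqref{eq:entropy} and~\eqref{eq:exchange},
\[
 H(X_{[n]}|Y_{[n]})\ge\E N\,\ld(1+r)\ge k\varepsilon\ld(1+r)\,,\qquad
 \E(1/T_n)\le(1-\varepsilon/2)^k\,.\qedhere
\]
\end{proof}

\section{Additional material}

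The proof of theorem~\ref{thm:main} is complete and does not depend on this section.

\subsection{Sharper constants}

The constants in proposition~\ref{prop:loss} are explicit but crude. The same exchange also improves on the constants obtained in~\cite[Section~3.4]{GT}. Let $m:=\cK+2<\infty$, and let $\bu$ belong to a split-merge pair of length $m$. Let $\cH$ be the set of paths with the same end states and image as $\bu$. Let $L$ be the entropy of $X_{[m]}$ conditional on $X_{[m]}\in\cH$, and put $\alpha:=p(\bu)/(2m)$. Geiger \& Temmel obtain $C=2^\alpha$ and $\Rate(X|Y)\ge\alpha L$.

\begin{Prop}
Almost surely $\liminf_n\sqrt[n]{T_n}\ge2^{2\alpha}$. Moreover, $\Rate(X|Y)\ge2\alpha L$.
\end{Prop}

\begin{proof}
By the ergodic theorem for stationary irreducible chains~\cite[Chapter~1]{W}, the word $\bu$ almost surely occurs $(p(\bu)+o(1))n$ times in $X_{[n]}$. At least a fraction $1/m$ of these occurrences start in the same residue class modulo $m$, and are therefore disjoint. Exchanging them gives $T_n\ge2^{(2\alpha+o(1))n}$.

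For the entropy, cut $X_{[n]}$ into $\lfloor n/m\rfloor$ blocks $B_j$ of length $m$ and a remainder. Let each block lying in $\cH$ be overwritten with any member of $\cH$. Summing the probabilities as in~\eqref{eq:exchange} gives
\[
 \ld\frac{q(Y_{[n]})}{p(X_{[n]})}\ge\sum_{j:\,B_j\in\cH}\ld\frac{p(\cH)}{p(B_j)}\,.
\]
By stationarity, the right side has expectation $\lfloor n/m\rfloor\,p(\cH)L$. Finally, $p(\cH)\ge p(\bu)=2m\alpha$.
\end{proof}

\subsection{Strong $k$-lumpability}

The second characterisation in~\cite{GT} is independent of the first. We include it for completeness. The argument is theirs, extending Kemeny \& Snell~\cite{KS}; we only clear denominators, which removes the need to track null events.

Write $\Prob_\nu$ and $\Prob_x$ for the law of the chain with $X_0\sim\nu$ and $X_0=x$. The lumping is \emph{strongly $k$-lumpable} if there is a stochastic kernel $\gamma$ such that, for all $\nu$, all $t\ge0$ and all sequences $y$ in $\cY$,
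\begin{equation}\label{eq:strong}
 \Prob_\nu(Y_{[0,t+k]}=y_{[0,t+k]})
 =\Prob_\nu(Y_{[0,t+k-1]}=y_{[0,t+k-1]})\,\gamma(y_{t+k}|y_{[t,t+k-1]})\,.
\end{equation}

\begin{Thm}[{\cite[Theorem~9]{GT}}]
Strong $k$-lumpability is equivalent to the equality $H(Y_k|Y_{[k-1]},X_0)=H(Y_k|Y_{[0,k-1]})$ for the stationary chain.
\end{Thm}

\begin{proof}
As $Y_0=g(X_0)$, the equality says that $Y_k$ and $X_0$ are conditionally independent given $Y_{[0,k-1]}$. As the invariant distribution is positive, this means that some kernel $\gamma$ satisfies, for all $x$ and $y$,
\begin{equation}\label{eq:local}
 \Prob_x(Y_{[k]}=y_{[k]})=\Prob_x(Y_{[k-1]}=y_{[k-1]})\,\gamma(y_k|g(x),y_{[k-1]})\,.
\end{equation}
This is the case $\nu=\delta_x$, $t=0$ of~\eqref{eq:strong}. Conversely, apply~\eqref{eq:local} to the word $y_{[t+1,t+k]}$, multiply by $\Prob_\nu(Y_{[0,t]}=y_{[0,t]},X_t=x)$ and sum over $x\in g^{-1}(y_t)$. By the Markov property at time $t$, the result is~\eqref{eq:strong}.
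\end{proof}

\end{document}
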